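\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EXP}{\operatorname{EXP}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Price of Explainability of $k$-means for Most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explainable $k$-means clustering is given by a decision tree with $k$
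leaves and axis-parallel cuts. In the worst case it costs $\Omega(k)$ times
more than the best unrestricted clustering. We show that no dataset is this
hard for many values of $k$. For every dataset and every $K$, all but a
$\delta$ fraction of the values $k\in\{K,\ldots,2K-1\}$ have price of
explainability $O(\delta^{-1}\log^2K)$. The guarantee needs no extra leaves
and no assumption on the data. It is tight: some datasets have price
$\Omega(\log^2K)$ throughout the range.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a dataset $X$ of $n$ points in $\R^d$, the optimal $k$-means cost is
\[
  \OPT_k(X)=\min_{|C|\le k}\ \sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
Membership in an optimal cluster may depend on all $d$ coordinates at once.
Dasgupta, Frost, Moshkovitz, and Rashtchian \cite{DFMR20} therefore proposed
to cluster by a \emph{threshold tree}: a binary decision tree in which each
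internal node compares one coordinate with a threshold and each leaf is a
cluster. Let $\EXP_k(X)$ be the smallest $k$-means cost of a threshold tree
with at most $k$ leaves. The \emph{price of explainability} of $X$ is
\[
  \price_k(X)=\frac{\EXP_k(X)}{\OPT_k(X)} .
\]

For a given $k$, the worst-case price is $\Omega(k)$ \cite{GJPS21} and
$O(k\log\log k)$ \cite{GPSY23}. In experiments it is far smaller
\cite{FMR20}. To account for this discrepancy, Makarychev and Shan
\cite{MS22} proved that a tree with $(1+\delta)k$ leaves can come within a
factor $O(\delta^{-1}\log^2k\log\log k)$ of $\OPT_k(X)$. This bounds the price
itself under the hypothesis $\OPT_{(1+\delta)k}(X)\approx\OPT_k(X)$. They
support the hypothesis empirically and note that it fails in the worst case.
It can even fail at every $k$ in a long range, for instance when the optimum
decays geometrically in $k$. So it has remained unclear whether a polynomial
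price is confined to exceptional values of $k$, or whether a dataset can be
hard to explain for nearly every number of clusters that one might try.

We resolve this question by determining the price that a worst-case dataset
has at a typical number of clusters.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. For every
dataset $X$, every integer $K\ge1$, and every $\delta\in(0,1)$, all but at
most $\delta K$ of the values $t\in\{K,\ldots,2K-1\}$ satisfy
\[
  \price_t(X)\le \frac{C_0}{\delta}\log^2(2K).
\]
Moreover, if $k$ is uniform in $\{K,\ldots,2K-1\}$, then
$\E[\price_k(X)]\le C_0\log^3(2K)$.
\end{theorem}

The tree and the optimum have the same budget $t$, and the bounds do not
depend on $n$, $d$, or the aspect ratio of $X$. The trees can be found in
expected polynomial time (Section~\ref{sec:conclusion}). The factor $\log^2K$
is necessary even if we ask for just one good value of $t$.

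\begin{theorem}\label{thm:lower}
For every sufficiently large $K$ there is a dataset $X$ with
$\price_t(X)=\Omega(\log^2K)$ for all $t\in\{K,\ldots,2K-1\}$.
\end{theorem}

The dependence on $\delta$ is optimal as well. For $K>500$ and
$\ln^3K/\sqrt K<\delta<1/100$, \cite{MS22} give a dataset on which every tree
with $(1+\delta)K$ leaves costs $\Omega(\delta^{-1}\log^2K)\OPT_K(X)$. Its
price is thus $\Omega(\delta^{-1}\log^2K)$ for every $t$ between $K$ and
$(1+\delta)K$.

\subsection{Related work}

\paragraph{Trees with $k$ leaves.}
The first upper bound on the price was $O(k^2)$ \cite{DFMR20}. It was reduced
to $k\operatorname{polylog}k$ in \cite{MS21,GJPS21,EMN22} and to
$O(k\log\log k)$ in \cite{GPSY23}. Better bounds hold in low dimension
\cite{LM21,CH22}. For $k$-medians the price is $(1+o(1))\ln k$ \cite{GPSY23},
and \cite{FZG24} improve on the worst case when the data come from a mixture
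model.

\paragraph{Trees with additional leaves.}
\cite{FMR20} proposed trading more leaves for a lower cost. The work closest
to ours is \cite{MS22}, which builds on \cite{MS21}. We take from it the
distribution of cuts around a coordinatewise median, the device of sending a
center to both children of a node, and the use of far pairs to track the
diameter. Their algorithm copies a center whenever it lies in a strip around
the cut. Ours copies it only when cutting its cluster would be expensive, and
is analyzed differently. The resulting Lemma~\ref{lem:tree} depends on how the
cost is distributed among the clusters. It also implies the bicriteria bound
of \cite{MS22} without the factor $\log\log k$, although our tree depends on
the data points and theirs only on the centers.

\paragraph{Guarantees for most budgets.}
Such guarantees appear in loosely competitive paging \cite{You94} and in
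budget-smoothed submodular maximization \cite{RZ22}. Rozho\v{n} \cite{Roz26}
showed that $k$-means++ has a constant ratio with constant probability when
$k$ is uniform in $\{K,\ldots,2K-1\}$. Our Lemma~\ref{lem:blocks} and its use
in Section~\ref{sec:main-proof} adapt his grouping of budgets into blocks of
comparable optimum, with a sum over larger budgets in place of his sum over
smaller ones. The projection step in Lemma~\ref{lem:reference} is standard in
incremental clustering \cite{CKNY08,LNRW10}.

\subsection{The proof, in brief}

Suppose that near $t$ the optimum halves every $z$ steps. We can then start
from a clustering with $t-z$ centers at the loss of a constant factor, which
leaves $z$ leaves to spare. If $z$ is comparable to $t$, a bicriteria bound
finishes the job. If $z$ is much smaller, that bound loses a factor $t/z$.

A steep optimum curve has a compensating feature. Since a few more centers
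remove most of the cost, there is a near-optimal clustering whose cost is
concentrated in about $z$ clusters. Precisely, its cluster costs $\phi_c$
satisfy $(\sum_c\sqrt{\phi_c})^2=O(z)\cdot\OPT$. Our main technical result is
a tree that spends its spare leaves on the expensive clusters. For any numbers
$\eps_c\le1/2$, cluster $c$ uses $O(\eps_c)$ spare leaves and pays
$O(\phi_c\log^2t/\eps_c)$, both in expectation. With $\eps_c$ proportional to
$\sqrt{\phi_c}$, the $z$ spare leaves are exactly enough.

A general optimum curve has no single rate $z$. A counting argument shows that
most budgets nevertheless have as many spare leaves as they need.

\section{Preliminaries}\label{sec:prelim}

The dataset $X$ is a finite multiset, and we drop it from the notation. Norms
are Euclidean and $\log$ is to base $2$. A \emph{cut} $\omega=(i,\theta)$
divides $\R^d$ into the sides $\{x_i\le\theta\}$ and $\{x_i>\theta\}$. It
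\emph{separates} two points if they lie on different sides. The cost of a
threshold tree is the sum of squared distances from the points to the means of
their leaves, so labeling the leaves with any other centers gives an upper
bound on it. Leaves may be empty. If $\OPT_t=0$, then $X$ has at most $t$
distinct points and $\EXP_t=0$; we then set $\price_t=1$.

A \emph{clustering} consists of a finite set $C\subseteq\R^d$ of centers and a
partition $(P_c)_{c\in C}$ of $X$, possibly with empty parts. Points need not
be assigned to their nearest centers. We write
\[
  \phi_c=\sum_{x\in P_c}\|x-c\|^2,\qquad
  \Phi=\sum_{c\in C}\phi_c,\qquad
  \Psi=\sum_{c\in C}\sqrt{\phi_c}.
\]
Let $n_c(\omega)$ be the number of points of $P_c$ that $\omega$ separates
from $c$.

A point $m$ is a \emph{median} of a finite nonempty set $A\subseteq\R^d$ if,
for each $i$, at most $|A|/2$ points $a\in A$ have $a_i<m_i$ and at most
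$|A|/2$ have $a_i>m_i$. Let $\nu_m$ be the measure on cuts with density
$2|\theta-m_i|\,d\theta$ in coordinate $i$. The following facts are
essentially from \cite{MS21,MS22}.

\begin{lemma}[Cuts around a median]\label{lem:median}
Let $S\subseteq\R^d$ be finite with $\diam(S)\le R$, and let $m$ be a median
of a nonempty set $A\subseteq S$.
\begin{enumerate}[label=(\roman*)]
  \item The side of a cut that does not contain $m$ contains at most $|A|/2$
  points of $A$.
  \item Every $c\in S$ satisfies $\|c-m\|^2\le2R^2$.
  \item The cuts separating a point $c$ from $m$ have $\nu_m$-measure
  $\|c-m\|^2$. The cuts separating two points $a,b$ have $\nu_m$-measure at
  least $\|a-b\|^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For each $i$, at least half of the points $a\in A$ have
$|c_i-a_i|\ge|c_i-m_i|$. Hence
$\|c-m\|^2\le\frac{2}{|A|}\sum_{a\in A}\|c-a\|^2\le2R^2$. For (iii), the
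integral of $2|\theta-m_i|$ over an interval of length $s$ is at least
$s^2/2$, and it equals $s^2$ if $m_i$ is an endpoint.
\end{proof}

\section{Analysis}\label{sec:analysis}

\subsection{Copying centers on demand}\label{sec:construction}

Fix a clustering with $q$ centers and put $L=1+2\log q$. Each center with
$\phi_c>0$ has a parameter $\eps_c\in(0,1/2]$, to be chosen later, and we set
\begin{equation}\label{eq:parameters}
  \eta_c=\frac{\eps_c}{160L},\qquad \lambda_c=\frac{\phi_c}{\eta_c^2}.
\end{equation}
One can think of $\lambda_c$ as the fee that cluster $c$ pays for an
additional leaf.

We grow a random tree from the root. Every node has a set of centers
$S\subseteq C$ and a nonempty set of \emph{voters} $A\subseteq S$. At the
root, $S=A=C$. A node with $|S|=1$ is a leaf, labeled with its center. Any
other node is split as follows, using fresh randomness.
\begin{enumerate}
  \item The \emph{scale} of the node is the number
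  $R\in\{2^j:j\in\mathbb Z\}$ with $R/2<\diam(S)\le R$. Let $m$ be a median of
  $A$, let $\Omega$ be the set of cuts that separate some two centers of $S$,
  and let $Z=\nu_m(\Omega)$.
  \item Sample $\omega\in\Omega$ with distribution $\nu_m/Z$. A center
  $c\in S$ is \emph{copied} if $\phi_c>0$ and $n_c(\omega)R^2\ge\lambda_c$.
  \item Each child receives the centers of $S$ on its side of $\omega$,
  together with all copied centers. Its voters are the members of $A$ on its
  side of $\omega$. If there are none, all of its centers become voters.
\end{enumerate}
Every cut in $\Omega$ separates some center of $S$ from $m$, so
Lemma~\ref{lem:median} gives
\begin{equation}\label{eq:Z}
  0<Z\le2qR^2 .
\end{equation}

We first bound the measure of the cuts that take many points away from a
center.

\begin{lemma}\label{lem:heavy}
For each $c\in C$ there is a nonincreasing function
$V_c\colon(0,\infty)\to[0,\infty)$ with $\int_0^\infty V_c(h)\,dh=\phi_c$ such
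that, for all $m\in\R^d$ and $h>0$,
\begin{equation}\label{eq:heavy}
  \nu_m\{\omega:n_c(\omega)\ge h\}\le3\|c-m\|\sqrt{V_c(h)}+V_c(h).
\end{equation}
At a node of scale $R$, the cuts that would copy a given center $c\in S$ have
measure at most $R^2/32$.
\end{lemma}

\begin{proof}
For a coordinate $i$, a sign $\sigma\in\{\pm1\}$, and $s>0$, let
$n_{i\sigma}(s)$ count the points $x\in P_c$ with $\sigma(x_i-c_i)>s$. For all
but finitely many $s$, this is the value of $n_c$ at the cut
$(i,c_i+\sigma s)$. The set $\{s>0:n_{i\sigma}(s)\ge h\}$ is an interval
starting at $0$, possibly empty. Call its length $\rho_{i\sigma}(h)$ and put
$V_c(h)=\sum_{i,\sigma}\rho_{i\sigma}(h)^2$. This function is nonincreasing,
and
\[
  \int_0^\infty V_c(h)\,dh
  =\sum_{i,\sigma}\int_0^\infty2s\,n_{i\sigma}(s)\,ds=\phi_c .
\]
The left side of \eqref{eq:heavy} is at most
\[
  \sum_{i,\sigma}\int_0^{\rho_{i\sigma}(h)}2\bigl(|c_i-m_i|+s\bigr)\,ds
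  \le2\sqrt2\,\|c-m\|\sqrt{V_c(h)}+V_c(h)
\]
by Cauchy--Schwarz, which proves \eqref{eq:heavy}.

For the last claim we may assume $\phi_c>0$. Take $h=\lambda_c/R^2$.
Monotonicity gives $V_c(h)\le\phi_c/h=\eta_c^2R^2$. Since
$\|c-m\|\le\sqrt2R$, the right side of \eqref{eq:heavy} is at most
$(3\sqrt2\,\eta_c+\eta_c^2)R^2\le5\eta_cR^2\le R^2/32$.
\end{proof}

\subsection{Following one center}\label{sec:trail}

Let $c$ be a center of some node. The \emph{trail} of $c$ from that node is the
downward path that always moves to the child on the side of the cut where the
point $c$ lies. All nodes of the trail have $c$ among their centers.

In this subsection we fix $c$ and condition on the sets $S,A$ at the first
node of the trail, which may be arbitrary. We write $m_v$ and $Z_v$ for the
median and the normalizer at a node $v$. For a scale $R$, let $p_R$ be the
probability that the trail contains a node of scale $R$, and define
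\[
  \alpha_R=\E\sum_v\frac{\|c-m_v\|^2}{Z_v},\qquad
  \tau_R=\E\sum_v\frac{R^2}{Z_v},
\]
where both sums are over the internal nodes of scale $R$ on the trail.

\begin{lemma}\label{lem:trail}
We have $\sum_R\alpha_R\le L$, $\sum_Rp_R\le q$, and $\tau_R\le16Lp_R$ for
every $R$. The expected number of internal nodes on the trail is at most
$32Lq^2$.
\end{lemma}

\begin{proof}
A cut that separates $c$ from $m$ also separates $c$ from a voter, by
Lemma~\ref{lem:median}(i), so it lies in $\Omega$. Thus $\sum_R\alpha_R$ is
the expected number of steps of the trail at which $c$ is separated from the
current median. At most half of the voters follow $c$ in such a step. The set
of voters can grow only when no voter follows $c$. In that case $c$ becomes a
voter, and once it is a voter it remains one along the trail. Hence there are
at most $1+\log q$ such steps while $c$ is not a voter, and at most $\log q$
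afterwards. This gives the first bound.

The sets $S$ along the trail are nested, and the scale changes only when $S$
shrinks. So the trail meets at most $q$ scales, which gives the second bound.

Now fix $R$. Let $N$ be the number of pairs in $S$ at distance more than
$R/2$, and let $H_N=\sum_{j=1}^N1/j\le1+\ln(q^2)\le L$. Consider a node of
scale $R$, where $N\ge1$, and one such pair. The cuts that separate the pair
lie in $\Omega$ and have measure at least $R^2/8$. By Lemma~\ref{lem:heavy},
the cuts that copy one of its members have measure at most $R^2/16$. With
probability at least $R^2/(16Z)$, therefore, neither child contains the pair.
If $N'\le N$ is the count at the next node of the trail, then
\[
  \E[H_N-H_{N'}\mid S,A]\ge\frac{\E[N-N'\mid S,A]}{N}\ge\frac{R^2}{16Z}.
\]
The total decrease of $H_N$ at nodes of scale $R$ is at most $L$, and it is
zero if there are no such nodes. Taking expectations gives
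$\tau_R\le16Lp_R$. Finally, $R^2/Z\ge1/(2q)$ by \eqref{eq:Z}, so the expected
number of internal nodes is at most $2q\sum_R\tau_R\le32Lq^2$.
\end{proof}

Suppose $\phi_c>0$. At an internal node with $c\in S$, scale $R$, and cut
$\omega$, we \emph{charge} $c$ the amount
\[
  \min\{\lambda_c,\ n_c(\omega)R^2\}.
\]
This is the fee if $c$ is copied. Otherwise it accounts for the points cut off
from $c$. A trail may pass through about $q$ scales. The next lemma avoids
paying for each of them, because different scales draw on different parts of
the integral of $V_c$.

\begin{lemma}\label{lem:charge}
The expected total charge to $c$ along the trail is at most
$\eps_c\lambda_c$.
\end{lemma}

\begin{proof}
We omit the subscript $c$. The charge at a node equals
$R^2\int_0^{\lambda/R^2}\one\{n(\omega)\ge h\}\,dh$. By \eqref{eq:Z} and
\eqref{eq:heavy},
\[
  \nu_m\{\omega\in\Omega:n(\omega)\ge h\}
  \le3\|c-m\|\sqrt{V(h)}+\min\{2qR^2,V(h)\}.
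\]
Given the node, the expected charge is therefore at most
$3\frac{\|c-m\|R}{Z}b_R+\frac{R^2}{Z}f_R$, where
\[
  b_R=R\int_0^{\lambda/R^2}\sqrt{V(h)}\,dh,\qquad
  f_R=\int_0^{\lambda/R^2}\min\{2qR^2,V(h)\}\,dh .
\]
These numbers depend on the node only through its scale. Summing along the
trail and applying Cauchy--Schwarz within each scale, we bound the expected
total charge by
\begin{equation}\label{eq:two-sums}
  3\sum_R\sqrt{\alpha_R\tau_R}\;b_R+\sum_R\tau_Rf_R .
\end{equation}

For the first sum, write $\sqrt{V(h)}=h^{-1/4}\cdot h^{1/4}\sqrt{V(h)}$ and
apply Cauchy--Schwarz:
\[
  b_R^2\le2R\sqrt\lambda\int_0^{\lambda/R^2}\sqrt h\,V(h)\,dh .
\]
For fixed $h$, the scales $R\le\sqrt{\lambda/h}$ add up to at most
$2\sqrt{\lambda/h}$. Hence $\sum_Rb_R^2\le4\lambda\phi=(2\eta\lambda)^2$.
Lemma~\ref{lem:trail} now yields
\[
  3\sum_R\sqrt{\alpha_R\tau_R}\;b_R
  \le3\sqrt{16L}\,\Bigl(\sum_R\alpha_R\Bigr)^{1/2}
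     \Bigl(\sum_Rb_R^2\Bigr)^{1/2}
  \le24L\eta\lambda .
\]

For the second sum, split the integral at $h=\phi/(q^2R^2)$ to get
\[
  f_R\le\frac{2\phi}{q}+\int_{\phi/(q^2R^2)}^{\lambda/R^2}V(h)\,dh .
\]
The two limits have ratio $(q/\eta)^2$, so a fixed $h$ lies between them for
at most $1+\log(q/\eta)$ scales. Using $\tau_R\le16Lp_R$, $p_R\le1$, and
$\sum_Rp_R\le q$, we obtain
\[
  \sum_R\tau_Rf_R
  \le16L\phi\Bigl(3+\log q+\log\frac1\eta\Bigr)
  \le\frac{64L\phi}{\eta}=64L\eta\lambda .
\]
Here we used $3+\log q\le3L\le3/\eta$ and $\log(1/\eta)\le1/\eta$. Thus
\eqref{eq:two-sums} is at most $88L\eta\lambda\le\eps\lambda$.
\end{proof}

\subsection{Spending the spare leaves}\label{sec:spare}

We can now bound the size and the cost of the whole tree.

\begin{lemma}\label{lem:tree}
For every clustering with at most $q$ centers and every integer $e\ge0$,
\[
  \EXP_{q+e}=O\left(\log^2(2q)\left(\Phi+\frac{\Psi^2}{e+1}\right)\right).
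\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that there are exactly $q$ centers. Run the
construction with
\[
  \eps_c=\min\left\{\frac12,\ \frac{(e+1)\sqrt{\phi_c}}{8\Psi}\right\}
  \qquad\text{for }\phi_c>0 .
\]
Sums involving $\eps_c$ below are over these centers.

The nodes that contain a center $c$ are partitioned into trails. One trail, of
generation $0$, starts at the root. Whenever $c$ is copied on a trail of
generation $g$, a trail of generation $g+1$ starts at the child on the side
opposite to $c$. If $\phi_c=0$, there is only one trail. Otherwise each copy
is charged $\lambda_c$, so by Lemma~\ref{lem:charge} a trail starts at most
$\eps_c$ new trails in expectation, whatever its initial state. The expected
number of trails of $c$ is thus at most $\sum_{g\ge0}\eps_c^g\le1+2\eps_c\le2$.
Applying Lemma~\ref{lem:charge} to each of them, the expected total charge to
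$c$ is at most $2\eps_c\lambda_c=O(L^2\phi_c/\eps_c)$.

By Lemma~\ref{lem:trail}, the tree is finite almost surely. Each trail ends in
a leaf, and each leaf lies on exactly one trail. So the tree has $q+D$ leaves,
where $D\ge0$ is the number of copies made. With $Q$ denoting the sum of all
charges,
\[
  \E D\le2\sum_c\eps_c\le\frac{e+1}{4},\qquad
  \E Q=O\Bigl(L^2\sum_c\frac{\phi_c}{\eps_c}\Bigr)
      =O\left(L^2\left(\Phi+\frac{\Psi^2}{e+1}\right)\right).
\]
By Markov's inequality, both $D\le e$ and $Q\le4\E Q$ hold with probability at
least $1/2$.

It remains to show that the tree costs at most $2\Phi+2Q$. Suppose $x\in P_c$
reaches a leaf with label $c'\ne c$, and consider the last node on its path
that contains $c$. The cut $\omega$ at this node separates $x$ from $c$ and
does not copy $c$. So $\phi_c>0$, and the charge to $c$ there is
$n_c(\omega)R^2$. The center $c'$ also belongs to this node, and therefore
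\[
  \|x-c'\|^2\le2\|x-c\|^2+2R^2 .
\]
At most $n_c(\omega)$ points of $P_c$ leave $c$ at this node, so twice the
charge covers all of their terms $2R^2$.
\end{proof}

\subsection{Choosing the reference clustering}\label{sec:reference}

In general $\Psi^2$ can be as large as $q\Phi$. We show that it can be made
much smaller when the optimum drops quickly after $q$. For $\OPT_q>0$, define
\begin{equation}\label{eq:z}
  z_q=\sum_{j=q}^{2q-1}\sqrt{\frac{\OPT_j}{\OPT_q}}\ \in[1,q].
\end{equation}

\begin{lemma}\label{lem:reference}
If $\OPT_q>0$, there is a clustering with at most $q$ centers such that
\[
  \Phi\le64\OPT_q\qquad\text{and}\qquad\Psi\le27\sqrt{z_q\OPT_q}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\OPT_q=1$, and write $z=z_q$. Let $I\ge0$ be the largest
integer with $4^Iz\le q$. Put $q_0=q$ and $q_i=q+\lceil4^iz\rceil-1\le2q-1$
for $1\le i\le I$. For these $i$, each of the first $\lceil4^iz\rceil$ terms
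of \eqref{eq:z} is at least $\sqrt{\OPT_{q_i}}$. Hence
\[
  \sqrt{\OPT_{q_i}}\le4^{-i}\qquad(0\le i\le I).
\]
For $i=I,I-1,\ldots,0$ we construct a clustering with at most $q_i$ centers,
with parameters $\Phi_i$ and $\Psi_i$, such that $\sqrt{\Phi_i}\le8\cdot4^{-i}$.
For $i=I$ we take an optimal one. Since $q<4^{I+1}z$, Cauchy--Schwarz gives
$\Psi_I\le\sqrt{2q}\,4^{-I}\le3\sqrt z$.

Suppose that clustering $i+1$ has centers $C'$ and clusters $(P_c)_{c\in C'}$.
If $|C'|\le q_i$, we keep it. Otherwise, let $O$ be an optimal set of at most
$q_i$ centers. For each $o\in O$ select a center of $C'$ nearest to $o$, and
extend the selection to a set $C\subseteq C'$ of size exactly $q_i$. By the
triangle inequality, $\dist(c,C)\le2\dist(c,O)$ for every $c\in C'$. Reassign
each cluster $P_c$, as a whole, to a center of $C$ nearest to $c$. Put
\[
  M_c=|P_c|\dist(c,C)^2,\qquad M=\sum_{c\in C'}M_c .
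\]
For $x\in P_c$ we have $\dist(c,C)\le2\|x-c\|+2\dist(x,O)$. Minkowski's
inequality then gives
\[
  \sqrt M\le2\sqrt{\Phi_{i+1}}+2\sqrt{\OPT_{q_i}}\le6\cdot4^{-i},
  \qquad
  \sqrt{\Phi_i}\le\sqrt{\Phi_{i+1}}+\sqrt M\le8\cdot4^{-i}.
\]
By the same inequality, the reassignment increases the square root of the cost
of $P_c$ by at most $\sqrt{M_c}$. Uniting the clusters that now share a center
does not increase the sum of the square roots. At most
$q_{i+1}-q_i\le4^{i+1}z$ of the numbers $M_c$ are nonzero, so
\[
  \Psi_i-\Psi_{i+1}\le\sum_{c\in C'}\sqrt{M_c}
  \le\sqrt{4^{i+1}zM}\le12\cdot2^{-i}\sqrt z .
\]
Summing over $i$ gives $\Psi_0\le27\sqrt z$, and clustering $0$ is the one we
want.
\end{proof}

Together, Lemmas~\ref{lem:tree} and~\ref{lem:reference} show that for all
$q\le t$ with $\OPT_q>0$,
\begin{equation}\label{eq:key}
  \EXP_t=O\left(\log^2(2q)\left(1+\frac{z_q}{t-q+1}\right)\right)\OPT_q .
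\end{equation}
We need to choose $q$ so that $\OPT_q$ is close to $\OPT_t$, while $t-q+1$ is
not much smaller than $z_q$. The next lemma, a variant of the block lemma of
\cite{Roz26}, achieves this for most $t$.

\begin{lemma}\label{lem:blocks}
Let $a_1\ge\cdots\ge a_N>0$ and $w_p=\sum_{j=p}^Na_j/a_p$. The set
$\{1,\ldots,N\}$ can be divided into intervals, called blocks, such that
$a_p<2a_t$ whenever $p$ and $t$ share a block, and
\[
  \sum_{p\text{ first in its block}}w_p\le3N .
\]
\end{lemma}

\begin{proof}
Give index $j$ the label $\lfloor\log(a_1/a_j)\rfloor$, and let the blocks be
the sets of indices with equal labels. The first property is clear. Fix $j$,
and let $p\le j$ be the first index of a block whose label is $r$ less than
that of $j$. Then $a_j/a_p\le\min\{1,2^{1-r}\}$. There is at most one such $p$
for each $r\ge0$, so $j$ contributes at most $1+\sum_{r\ge1}2^{1-r}=3$ to the
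sum.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Budgets with optimum zero have price $1$, so we may assume $\OPT_K>0$. Let $N$
be the largest index with $N\le4K$ and $\OPT_N>0$. Apply
Lemma~\ref{lem:blocks} to $a_j=\sqrt{\OPT_j}$.

Let $t\in\{K,\ldots,2K-1\}$ with $t\le N$, and let $q$ be the first index of
its block. Then $\OPT_q<4\OPT_t$. We also have $z_q\le w_q$, because
$2q-1\le4K$ and the terms of \eqref{eq:z} beyond $N$ vanish. By \eqref{eq:key},
\[
  \price_t=O\bigl((1+r_t)\log^2(2K)\bigr),
  \qquad\text{where } r_t=\frac{w_q}{t-q+1}.
\]
Within a block, the denominators $t-q+1$ are distinct integers between $1$ and
$2K$. So at most $\delta w_q/12$ indices of the block have $r_t>12/\delta$.
Over all blocks, this gives at most $3N\delta/12\le\delta K$ exceptional
indices, which proves the first claim.

Similarly, the values $r_t$ in one block add up to at most $w_q(1+\ln(2K))$.
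Hence $\sum_tr_t\le12K(1+\ln(2K))$, and dividing by $K$ proves the second
claim.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

As in \cite{MS21,MS22}, we place small clusters around random points. To
defeat trees with as many as $2K$ leaves, we make the clusters cubes, which
every tree has to break into many pieces.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\ell=\lfloor\frac12\log K\rfloor$, $G=\lfloor\ell/22\rfloor$, and
$d=\lceil24\ln K\rceil$, and assume $G\ge16$. Draw $g^1,\ldots,g^K$
independently and uniformly from $\{0,\ldots,G-1\}^d$. Let $X$ be the multiset
union of the \emph{cubes} $g^j+\{0,1\}^d$. Then $n=K2^d$ and $\OPT_K\le nd/4$.

Two of the $g^j$ differ by more than $G/8$ in a given coordinate with
probability at least $1/2$. By Hoeffding's inequality, they do so in at least
$d/4$ coordinates except with probability $\exp(-d/8)\le K^{-3}$. Since
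$G/8-1\ge G/16$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:far}
  \|x-y\|^2\ge dG^2/1024
  \qquad\text{for all $x,y$ in different cubes.}
\end{equation}

It suffices to consider trees whose thresholds lie in
$\{\frac12,\ldots,G-\frac12\}$ and in which each cut separates two points of
$\{0,\ldots,G\}^d$ that reach its node. No cut then repeats along a path. Say
that the cut $(i,s+\frac12)$ \emph{halves} the cube $g+\{0,1\}^d$ if $g_i=s$.
A point $x=g+\xi$ of this cube is \emph{lucky} if its path has at least $\ell$
cuts and fewer than three of the first $\ell$ halve the cube.

Fix a tree and take $g$ and $\xi$ uniformly at random. Follow the path of $x$,
revealing at each cut the side of $x$ and whether the cube is halved. Call a
cut $(i,s+\frac12)$ \emph{fresh} if no earlier cut in coordinate $i$ has halved
the cube. Given the history, $(g_i,\xi_i)$ is uniform on the values consistent
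with it, of which there are at most $2G$. At a fresh cut, both $(s,0)$ and
$(s,1)$ are consistent, so the cut halves the cube with conditional
probability at least $1/G$. For a lucky point, at most $2G$ of the first $\ell$
cuts are not fresh, so at least $20G$ are fresh. By Chebyshev's inequality,
\[
  \Prob[x\text{ is lucky}]
  \le\Prob[\operatorname{Bin}(20G,1/G)\le2]\le\frac{20}{18^2}<\frac1{16}.
\]
The fraction of lucky points in $X$ is an average of $K$ independent variables
in $[0,1]$, so it exceeds $1/8$ with probability at most $\exp(-K/128)$. It
depends only on the top $\ell$ levels of the tree, for which there are at most
$(dG+1)^{2^\ell}=\exp(o(K))$ choices. We can therefore fix $X$ so that
\eqref{eq:far} holds and every tree has at most $n/8$ lucky points.

Take a tree with at most $2K$ leaves. Call a point \emph{served} if its
squared distance to the mean of its leaf is less than $dG^2/4096$. By
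\eqref{eq:far}, the served points of a leaf all belong to one cube. There are
at most $2^\ell\le\sqrt K$ leaves of depth less than $\ell$, and they serve at
most $n/\sqrt K$ points. If a leaf of depth at least $\ell$ serves a point that
is not lucky, then the cube of that point has been halved in three different
coordinates, so the leaf serves at most $2^d/8$ points. All other served points
are lucky. The number of served points is thus at most
\[
  \frac{n}{\sqrt K}+2K\cdot\frac{2^d}{8}+\frac n8\le\frac n2 .
\]
It follows that $\EXP_{2K}\ge ndG^2/8192$. For every $t\in\{K,\ldots,2K-1\}$,
\[
  \price_t\ge\frac{\EXP_{2K}}{\OPT_K}\ge\frac{G^2}{2048}=\Omega(\log^2K).
  \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Finding the trees.}
The proof of Theorem~\ref{thm:main} uses two properties of the numbers
$\OPT_j$: they are nonincreasing, and each is the cost of a set of at most $j$
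centers. We may therefore run a constant-factor approximation algorithm, such
as \cite{KMN+04}, for every budget up to $4K$, and replace $\OPT_j$ by the best
cost found with at most $j$ centers. The random tree has expected size
polynomial in $q$ by Lemma~\ref{lem:trail}, and it meets the bounds of
Lemma~\ref{lem:tree} with probability at least $1/2$. This gives
Theorem~\ref{thm:main} in expected polynomial time, with a larger constant.

\paragraph{Recognizing good budgets.}
Inequality \eqref{eq:key} bounds the price in terms of the optimum curve
alone. For example, $\price_t=O(\log^2t)$ if $\OPT_{\lceil t/2\rceil}=O(\OPT_t)$.
Taking $q=t$, the same bound holds in the opposite situation, where the optimum
decays at a fixed geometric rate from $t$ on.

\paragraph{The expected price.}
For $k$ uniform in $\{K,\ldots,2K-1\}$, our theorems determine the worst-case
median of $\price_k$ as $\Theta(\log^2K)$. For the mean they give only
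$\Omega(\log^2K)$ and $O(\log^3K)$, and we leave this gap open.

\begingroup
\small
\begin{thebibliography}{DFMR20}

\bibitem[CH22]{CH22}
Moses Charikar and Lunjia Hu.
\newblock Near-optimal explainable $k$-means for all dimensions.
\newblock In {\em SODA}, 2022.

\bibitem[CKNY08]{CKNY08}
Marek Chrobak, Claire Kenyon, John Noga, and Neal~E. Young.
\newblock Incremental medians via online bidding.
\newblock {\em Algorithmica}, 50(4):455--478, 2008.

\bibitem[DFMR20]{DFMR20}
Sanjoy Dasgupta, Nave Frost, Michal Moshkovitz, and Cyrus Rashtchian.
\newblock Explainable $k$-means and $k$-medians clustering.
\newblock In {\em ICML}, 2020. arXiv:2002.12538.

\bibitem[EMN22]{EMN22}
Hossein Esfandiari, Vahab Mirrokni, and Shyam Narayanan.
\newblock Almost tight approximation algorithms for explainable clustering.
\newblock In {\em SODA}, 2022. arXiv:2107.00774.

\bibitem[FMR20]{FMR20}
Nave Frost, Michal Moshkovitz, and Cyrus Rashtchian.
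\newblock {ExKMC}: Expanding explainable $k$-means clustering.
\newblock arXiv:2006.02399, 2020.

\bibitem[FZG24]{FZG24}
Maximilian Fleissner, Maedeh Zarvandi, and Debarghya Ghoshdastidar.
\newblock Explainable clustering of mixture models.
\newblock arXiv:2411.01576, 2024.

\bibitem[GJPS21]{GJPS21}
Buddhima Gamlath, Xinrui Jia, Adam Polak, and Ola Svensson.
\newblock Nearly-tight and oblivious algorithms for explainable clustering.
\newblock In {\em NeurIPS}, 2021. arXiv:2106.16147.

\bibitem[GPSY23]{GPSY23}
Anupam Gupta, Madhusudhan~Reddy Pittu, Ola Svensson, and Rachel Yuan.
\newblock The price of explainability for clustering.
\newblock In {\em FOCS}, 2023. arXiv:2304.09743.

\bibitem[KMN+04]{KMN+04}
Tapas Kanungo, David~M. Mount, Nathan~S. Netanyahu, Christine~D. Piatko, Ruth
Silverman, and Angela~Y. Wu.
\newblock A local search approximation algorithm for $k$-means clustering.
\newblock {\em Computational Geometry}, 28(2--3):89--112, 2004.

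\bibitem[LM21]{LM21}
Eduardo Laber and Lucas Murtinho.
\newblock On the price of explainability for some clustering problems.
\newblock In {\em ICML}, 2021. arXiv:2101.01576.

\bibitem[LNRW10]{LNRW10}
Guolong Lin, Chandrashekhar Nagarajan, Rajmohan Rajaraman, and David~P.
Williamson.
\newblock A general approach for incremental approximation and hierarchical
clustering.
\newblock {\em SIAM Journal on Computing}, 39(8):3633--3669, 2010.

\bibitem[MS21]{MS21}
Konstantin Makarychev and Liren Shan.
\newblock Near-optimal algorithms for explainable $k$-medians and $k$-means.
\newblock In {\em ICML}, 2021. arXiv:2107.00798.

\bibitem[MS22]{MS22}
Konstantin Makarychev and Liren Shan.
\newblock Explainable $k$-means: Don't be greedy, plant bigger trees!
\newblock In {\em STOC}, 2022. arXiv:2111.03193.

\bibitem[Roz26]{Roz26}
V{\'a}clav Rozho{\v{n}}.
\newblock Randomizing the number of centers in $k$-means++.
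\newblock arXiv:2607.26202, 2026.

\bibitem[RZ22]{RZ22}
Aviad Rubinstein and Junyao Zhao.
\newblock Budget-smoothed analysis for submodular maximization.
\newblock In {\em ITCS}, 2022.

\bibitem[You94]{You94}
Neal~E. Young.
\newblock The $k$-server dual and loose competitiveness for paging.
\newblock {\em Algorithmica}, 11(6):525--541, 1994.

\end{thebibliography}
\endgroup

\end{document}
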